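\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,cite,hyperref}

\title[A tensor product theorem and Rouquier blocks]{A tensor product theorem for cyclotomic $q$-Schur algebras, and Rouquier blocks in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem*{ex}{Example}

\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\bsig}{{\boldsymbol\sigma}}
\newcommand{\bka}{{\boldsymbol\kappa}}
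\newcommand{\emp}{\varnothing}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\hook}{\mathrm{h}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tp}{\mathrm{top}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}

\begin{document}

\begin{abstract}
Let $\Sc$ be a cyclotomic $q$-Schur algebra over a field of characteristic $p\geq 0$, where $q\neq 1$ is a root of unity. We prove an analogue of Steinberg's tensor product theorem for $\Sc$: every simple module is the product of a restricted simple module and a Frobenius twist of simple modules for classical Schur algebras. We then give a formula for the decomposition number attached to any two multipartitions which lie in a Rouquier block and have a common multicore, with no restriction on $p$ or on the weight. This proves a conjecture of Lyle and answers her question on adjustment matrices. The formula also gives the corresponding graded decomposition numbers of the Ariki-Koike algebras.
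\end{abstract}
\maketitle

\section{Introduction}

The Ariki-Koike algebra $\h=\h_{r,n}(q,{\bf Q})$ is a deformation of the group algebra of the reflection group $G(r,1,n)$~\cite{AK}, and the cyclotomic $q$-Schur algebra $\Sc_n$ of Dipper, James and Mathas~\cite{DJM} is a quasi-hereditary cover of $\h$. The Weyl modules $\Delta(\bla)$ and the simple modules $L(\bla)$ of $\Sc_n$ are indexed by the $r$-multipartitions of $n$. The central problem is to find the multiplicities $[\Delta(\bla):L(\bmu)]$, which include all the decomposition numbers of $\h$. In characteristic $0$ they are given by canonical bases. Far less is known in positive characteristic.

When $r=1$ there are two general results which hold in every characteristic. The first is the tensor product theorem of Steinberg~\cite{St} and its quantum version~\cite{Lu,DD}, which reduces the problem to restricted weights. The second is the formula for the Rouquier blocks. This was found by Leclerc and Miyachi~\cite{LM} in characteristic $0$, and by Chuang and Tan~\cite{CT} and James, Lyle and Mathas~\cite{JLM} when the characteristic exceeds the weight. Turner~\cite{Tu} extended it to arbitrary weight, and Evseev and Kleshchev~\cite{EK} determined the structure of these blocks.

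Both results are incomplete for $r\geq 2$. Iijima~\cite{Ii}, extending a theorem of Leclerc and Thibon~\cite{LT}, proved a product formula for canonical bases of higher level Fock spaces. This is a tensor product theorem for characters in characteristic $0$, and we know of no counterpart in positive characteristic. Lyle~\cite{L1,L2} defined Rouquier blocks for all $r$ and found the decomposition number for $\bla$ and $\bmu$ with a common multicore, provided that $\bmu$ is $e$-regular and, in characteristic $p>0$, that each of its components has $e$-weight less than $p$. She conjectured a formula without the first hypothesis~\cite[Conjecture~D]{L2}. She also asked whether the level one description of the adjustment matrix survives without the second, and expected that it does not~\cite[Section~3.6]{L2}. In this paper we prove the tensor product theorem for all blocks and in all characteristics, and we remove both of Lyle's hypotheses.

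We now state the results; the notation is explained in Section~\ref{S:Back}. Throughout, $\F$ is an algebraically closed field of characteristic $p\geq 0$, the parameter $q\in\F$ has finite multiplicative order $e\geq 2$, and $Q_1,\dots,Q_r$ are powers of $q$. The character of an $\Sc_n$-module is a symmetric function in $r$ sets of variables $x^{(1)},\dots,x^{(r)}$. Write $L_{\cl}(\nu)$ for the simple module of highest weight $\nu$ for the classical Schur algebra over $\F$. Every multipartition can be written uniquely as $\bla+e\bnu$ with $\bla$ $e$-restricted. The product $\circledast$ is constructed in Section~\ref{SS:Product}.

\begin{thmx}\label{T:A}
Suppose that $\bla$ and $\bnu$ are $r$-multipartitions with $\bla$ $e$-restricted. Then
\[L(\bla+e\bnu)\cong L(\bla)\circledast\big(L_{\cl}(\nu^{(1)})\boxtimes\dots\boxtimes L_{\cl}(\nu^{(r)})\big).\]
In particular,
\[\ch L(\bla+e\bnu)=\ch L(\bla)\prod_{k=1}^r\big(\ch L_{\cl}(\nu^{(k)})\big)\big((x^{(k)}_1)^e,(x^{(k)}_2)^e,\dots\big).\]
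\end{thmx}

So the decomposition matrices of the cyclotomic $q$-Schur algebras are determined by the restricted simple characters and the decomposition matrices of the classical Schur algebras.

For Rouquier blocks we use the conjugate labelling of~\cite{L2}, and write
\[h_{\bla\bmu}=[\Delta(\bla'):L(\bmu')],\qquad d_{\tau\nu}=[\Delta_{\cl}(\tau'):L_{\cl}(\nu')].\]
Let $\la^k_i$ be the partition on runner $i$ of the abacus of $\la^{(k)}$, and write $\bla\approx\bmu$ if $\bla$ and $\bmu$ have the same size and multicore. Following Lyle, set
\begin{equation}\label{E:g}
g_{\bla\bmu}=\sum\ \prod_{k=1}^r\prod_{i=0}^{e-1}c^{\delta^k_i}_{\mu^k_i\gamma^k_i}\,c^{\delta^k_i}_{\al^k_i\be^k_i\gamma^{k+1}_i}\,c^{\la^k_i}_{\be^k_i(\al^k_{i+1})'}.
\end{equation}
Here the $c$'s are Littlewood-Richardson coefficients, and the sum is over all partitions $\al^k_i,\be^k_i,\gamma^k_i,\delta^k_i$ with $\al^k_0=\al^k_e=\gamma^1_i=\gamma^{r+1}_i=\emp$.

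\begin{thmx}\label{T:B}
Suppose that $\bla\approx\bmu$ lie in a Rouquier block. Then, in any characteristic,
\[h_{\bla\bmu}=\sum_{\btau}g_{\bla\btau}\,h_{\btau\bmu},\qquad\text{and}\qquad h_{\btau\bmu}=\prod_{k=1}^r\prod_{i=0}^{e-1}d_{\tau^k_i\mu^k_i},\]
where $\btau$ runs over the multipartitions $\btau\approx\bmu$ with $|\tau^k_i|=|\mu^k_i|$ for all $k$ and $i$.
\end{thmx}

The first equation answers Lyle's question positively. If $p=0$, or if every $|\mu^k_i|$ is less than $p$, then the Schur algebras involved are semisimple and $h_{\bla\bmu}=g_{\bla\bmu}$. This proves her conjecture, under a weaker hypothesis on $p$. We also obtain the graded decomposition numbers of $\h$. Set $\omega(\bla)=\sum_{k,i}(k-i)|\la^k_i|$.

\begin{thmx}\label{T:C}
Suppose that $\bla\approx\bmu$ lie in a Rouquier block and that $\bmu$ is a Kleshchev multipartition. Then, in any characteristic and with the conventions of~\cite{L2},
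\[[S^{\bla}:D^{\bmu}]_v=v^{\omega(\bla)-\omega(\bmu)}\,h_{\bla\bmu}.\]
\end{thmx}

To prove Theorem~\ref{T:A} we use the description of $\Sc_n$ by operators on polynomials, due to Maksimau and Stroppel~\cite{MS}, and specialize some of the variables to strings $qz,q^2z,\dots,q^ez$. The terms which would join the pieces of a string vanish, as in the wheel conditions for shuffle algebras, and the interaction of a whole string with any other variable is trivial. This one specialization supplies both the Frobenius twist and the product. Our proof of simplicity is modelled on the argument for strict polynomial functors; see~\cite{To}. For Theorem~\ref{T:B}, the Jantzen sum formula separates the multicores in a block. We treat $e$-regular $\bmu$ by comparing upper and lower bounds on projective characters, as in~\cite{JLM,L2}, and Theorem~\ref{T:A} gives the rest.

Section~\ref{S:Back} contains definitions and quoted results. We prove Theorem~\ref{T:A} in Section~\ref{S:Tensor}. In Section~\ref{S:Decomp} we prove Theorems~\ref{T:B} and~\ref{T:C}, and we end with some open questions.

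\section{Background and definitions}\label{S:Back}

\subsection{Multipartitions and symmetric functions}
A multipartition is an $r$-tuple of partitions $\bla=(\la^{(1)},\dots,\la^{(r)})$. Its conjugate is $\bla'=((\la^{(r)})',\dots,(\la^{(1)})')$, and $\trianglerighteq$ denotes the dominance order. We say that $\bla$ is $e$-restricted if $\la^{(k)}_a-\la^{(k)}_{a+1}<e$ for all $k$ and $a$, and $e$-regular if $\bla'$ is $e$-restricted. Given a multicharge $(a_1,\dots,a_r)\in\Z^r$, the node in row $x$ and column $y$ of component $k$ has residue $a_k+y-x \bmod e$. We write $\bla\sim\bmu$ if $\bla$ and $\bmu$ have the same multiset of residues, and we call the equivalence classes blocks.

Let $s_\la$ and $\ps_m$ denote the Schur functions and the power sums. An alphabet $A$ in a commutative $\mathbb{Q}$-algebra is a choice of elements $\ps_m[A]$ for $m\geq1$. This determines $f[A]$ for every symmetric function $f$. Alphabets are added by adding their power sums. We define $\bar A$ by $\ps_m[\bar A]=(-1)^{m-1}\ps_m[A]$, so that $s_\la[\bar A]=s_{\la'}[A]$. Define symmetric functions $t_\nu$ and $\ell_\nu$ by
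\[t_\nu=\sum_\tau d_{\tau\nu}s_\tau,\qquad \ell_\nu[A]=(\ch L_{\cl}(\nu'))[\bar A].\]
Since $s_\tau=\sum_\nu d_{\tau\nu}\ell_\nu$, these are dual bases for the form which makes the Schur functions orthonormal.

\subsection{The cyclotomic $q$-Schur algebra}
By definition $\Sc_n=\End_{\h}(\bigoplus_\mu M^\mu)$, where $M^\mu$ is the permutation module attached to an $r$-tuple of compositions $\mu$ of total size $n$~\cite{DJM}. An $\Sc_n$-module $M$ is the sum of its weight spaces $M_\mu$, and we set $\ch M=\sum_\mu(\dim M_\mu)x^\mu$. The semistandard basis theorem gives
\begin{equation}\label{E:Weyl}
\ch\Delta(\bla)=\prod_{k=1}^r s_{\la^{(k)}}[x^{(k)}+x^{(k+1)}+\dots+x^{(r)}].
\end{equation}
The module $L(\bla)$ is the unique simple module whose highest weight in the dominance order is $\bla$.

When we write $h_{\bla\bmu}=[\Delta(\bla'):L(\bmu')]$ for multipartitions with multicharge $(a_1,\dots,a_r)$, we take $Q_k=q^{-a_{r+1-k}}$. Let $h^0_{\bla\bmu}$ be the same number for a field of characteristic $0$. Call a formal combination of multipartitions \emph{projective} if it is a non-negative rational combination of the vectors $\sum_{\bla}h_{\bla\bmu}\bla$. Let $f_i$ be the operator which adds a node of residue $i$ in all possible ways.

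\begin{proposition}\label{P:Known}
Let $\bla$ and $\bmu$ be multipartitions of $n$.
\begin{enumerate}
\item \textup{(\cite{JM}; see also \cite{LyM}.)} We have $h_{\bmu\bmu}=1$. If $h_{\bla\bmu}\neq0$, there is a chain $\bmu=\bsig_0\triangleright\bsig_1\triangleright\dots\triangleright\bsig_t=\bla$ in which each step removes a rim hook and then adds a rim hook of the same length, with corresponding end nodes having equal residues.
\item \textup{(\cite{BS}.)} If $|\la^{(1)}|=|\mu^{(1)}|$ then $h_{\bla\bmu}=h_{\la^{(1)}\mu^{(1)}}h_{\hat\bla\hat\bmu}$, where $\hat\bla=(\la^{(2)},\dots,\la^{(r)})$. The same holds for graded decomposition numbers.
\item \textup{(\cite[Theorem~3.16]{L2}.)} There are integers $a_{\btau\bmu}\geq0$ with $h_{\bla\bmu}=\sum_{\btau}h^0_{\bla\btau}a_{\btau\bmu}$.
\item \textup{(\cite{Wa}.)} Each $f_i$ sends projective vectors to projective vectors.
\end{enumerate}
\end{proposition}

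We write $\bla\preceq\bmu$ if there is a chain as in (1). This implies that $\bla\sim\bmu$.

\subsection{The polynomial representation}\label{SS:Poly}
A \emph{weight} of degree $n$ is a tuple $\mu=(\mu^{(0)},\mu^{(1)},\dots,\mu^{(r)})$ of finite sequences of non-negative integers with total $n$. Note the extra component $\mu^{(0)}$. We call the entries \emph{slots}, we read them from left to right, and we identify weights which differ only by empty slots. Distribute variables $X_1,\dots,X_n$ among the slots in order, and let $R_\mu$ be the ring of Laurent polynomials over $\F$ which are symmetric in the variables of each slot. Put
\[\zeta(x,y)=\frac{x-qy}{x-y}.\]
Let $\A_n$ be the $\F$-linear category whose objects are the weights of degree $n$, and whose morphisms are the maps between the spaces $R_\mu$ generated by the following.
\begin{itemize}
\item \emph{Dots.} These are the multiplications by elements of $R_\mu$.
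\item \emph{Splits and merges.} Suppose that $\nu$ is obtained from $\mu$ by dividing a slot into a left and a right slot. The split $R_\mu\to R_\nu$ is the inclusion. The merge $R_\nu\to R_\mu$ is $f\mapsto\sum_{w\in\Sym_\mu/\Sym_\nu}w\big(f\prod\zeta(x,y)\big)$, with the product taken over $x$ in the left slot and $y$ in the right slot.
\item \emph{Crossings.} Suppose that $\nu$ is obtained from $\mu$ by moving the last slot of component $k-1$ to the start of component $k$. The rightward crossing $R_\mu\to R_\nu$ is multiplication by $\prod(x-Q_k)$, taken over $x$ in that slot. The leftward crossing $R_\nu\to R_\mu$ is the identity map.
\end{itemize}
This is the higher level affine Schur algebra in its faithful polynomial representation. The next theorem builds on~\cite{SW}. Other normalizations attach the factors to the splits or to the leftward crossings, or invert $q$; they define the same algebra up to that change of parameter.

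\begin{theorem}[\cite{MS}]\label{T:MS}
The algebra $\Sc_n$ is the quotient of $\A_n$ by the ideal generated by the identity maps of the weights with $\mu^{(0)}\neq0$. The identity map of any other weight $\mu$ corresponds to that of $M^\mu$.
\end{theorem}

Thus an $\Sc_n$-module is the same as an $\A_n$-module $M$ with $M_\mu=0$ whenever $\mu^{(0)}\neq0$.

It is convenient to write morphisms as matrices. Let $\Omega_\mu$ be the set of all ways of placing $X_1,\dots,X_n$ in the slots of $\mu$ with the prescribed number in each slot. An element $f\in R_\mu$ has a value $f(s)$ at each $s\in\Omega_\mu$, and the vectors $(f(s))_s$ span $\F(X_1,\dots,X_n)^{\Omega_\mu}$. So a morphism $A$ has a unique matrix with $(Af)(s')=\sum_sA(s',s)f(s)$. The non-zero entries of the generators are as follows.
\begin{itemize}
\item A dot $f$ is diagonal, with entries $f(s)$.
\item A split has entry $1$ when $s'$ refines $s$.
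\item A merge has entry $\prod\zeta(x,y)$ when $s$ refines $s'$, where $x$ and $y$ run over the variables which $s$ places in the left and right slots.
\item A crossing is diagonal, with entries $\prod(x-Q_k)$ or $1$.
\end{itemize}

The classical Schur algebra has a similar description. Its morphisms are the matrices over $\F$, indexed by placements of $d$ objects in slots, which are invariant under $\Sym_d$. They are generated by the classical splits and merges, which have entry $1$ when one placement refines the other and $0$ otherwise.

\subsection{The abacus and Rouquier blocks}
The abacus of $\la^{(k)}$ has beads at the positions $\la^{(k)}_a-a+a_k$ for $a\geq1$, and holes at the other integers. For $0\leq i\leq e-1$, position $le+i$ lies on runner $i$ at level $l$. Runner $i$, read as an abacus in its own right, displays a partition $\la^k_i$. Removing a rim hook of length $h$ means moving a bead from a position $x$ to a hole at $x-h$. Removing all $e$-rim hooks gives the multicore of $\bla$, and the number removed is $\hook(\bla)=\sum_{k,i}|\la^k_i|$. We call the array $(|\la^k_i|)$ the \emph{type} of $\bla$.

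Let $\bb^k_i=\bb^k_i(\bla)$ be the level of the last bead on runner $i$ in component $k$ of the multicore. Two multipartitions lie in the same block if and only if they have the same size and the same sums $\sum_k\bb^k_i$ for all $i$~\cite{Fa}. A block is a \emph{Rouquier block}~\cite{L1,L2} if each of its members satisfies
\begin{equation}\label{E:Rouq}
\bb^k_i-\bb^k_{i-1}\geq\hook(\bla)-1\qquad(1\leq k\leq r,\ 1\leq i\leq e-1).
\end{equation}
Suppose that $\bmu$ lies in a Rouquier block. If $\bnu$ is obtained from $\bmu$ by removing $e$-rim hooks or by deleting components, then $\bnu$ also lies in a Rouquier block. Indeed, given $\bsig\sim\bnu$, we can add the same number of hooks and restore the deleted components to get a member of the block of $\bmu$.

\section{The tensor product theorem}\label{S:Tensor}

\subsection{Thin weights}
A weight is \emph{thin} if all its slots have size at most $1$. Let $\T$ be the subcategory of $\A_n$ on the thin weights which is generated by dots, by crossings, and by the maps which merge two adjacent slots of size $1$ and split them again. For a weight $\al$, let $\tilde\al$ be the thin weight obtained by dividing every slot completely. Let $\sigma_\al\colon\al\to\tilde\al$ and $m_\al\colon\tilde\al\to\al$ be the composite split and merge.

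\begin{lemma}\label{L:Factor}
Every morphism from a thin weight to $\al$ has the form $m_\al t$ with $t\in\T$. Every morphism from $\al$ to a thin weight has the form $t\sigma_\al$ with $t\in\T$.
\end{lemma}

\begin{proof}
It suffices to show that for each generator $A\colon\al\to\gamma$ we have $Am_\al\in m_\gamma\T$ and $\sigma_\gamma A\in\T\sigma_\al$. This is clear for dots and crossings, since these multiply by polynomials which are symmetric in each slot.

The map which merges and splits $X_a$ and $X_{a+1}$ is $1+T_a$, where the $T_a$ are the Demazure-Lusztig operators. These satisfy the relations of the Hecke algebra of $\Sym_n$. Suppose that $\nu$ is obtained by dividing a slot of $\mu$, and let $D$ be the set of minimal length representatives of $\Sym_\mu/\Sym_\nu$. By Macdonald's formula for the symmetrizer, $m_\mu=\sum_{w\in\Sym_\mu}T_w$ and the merge $\nu\to\mu$ is the restriction of $\sum_{w\in D}T_w$. Hence
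\begin{align*}
\text{merge}\circ m_\nu&=m_\mu, & \sigma_\mu\circ\text{merge}&=\Big(\sum_{w\in D}T_w\Big)\sigma_\nu,\\
\text{split}\circ m_\mu&=m_\nu\sum_{w\in D}T_{w^{-1}}, & \sigma_\nu\circ\text{split}&=\sigma_\mu.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{L:Restricted}
Suppose that $\bla$ is $e$-restricted and let $M=L(\bla)$.
\begin{enumerate}
\item For every weight $\al$, the map $m_\al\colon M_{\tilde\al}\to M_\al$ is surjective and the map $\sigma_\al\colon M_\al\to M_{\tilde\al}$ is injective.
\item The thin weight spaces of $M$ form a simple $\T$-module.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $n_k=|\la^{(k)}|$. The weight spaces $M_\mu$ with $|\mu^{(k)}|=n_k$ for all $k$ form a module for the tensor product of the $q$-Schur algebras of degrees $n_1,\dots,n_r$, acting by splits and merges. This module has highest weight $\bla$. So it has the outer tensor product of the simple modules of highest weights $\la^{(k)}$ as a composition factor. As $\la^{(k)}$ is $e$-restricted, the $k$th of these has a non-zero $(1^{n_k})$-weight space~\cite{Ma}. Thus $M_\theta\neq0$ for some thin weight $\theta$.

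Since $M$ is simple, $M_\al$ is spanned by the images of $M_\theta$, and every non-zero element of $M_\al$ has a non-zero image in $M_\theta$. Now (1) follows from Lemma~\ref{L:Factor}. That lemma also shows that $\T$ is a full subcategory of $\A_n$, which gives (2).
\end{proof}

\subsection{The modules $M\circledast N$}\label{SS:Product}
Let $N=N_1\boxtimes\dots\boxtimes N_r$, where $N_k$ is a module for the classical Schur algebra of degree $d_k$, and put $d=d_1+\dots+d_r$. If $\be$ is a weight with $\be^{(0)}=0$ and $|\be^{(k)}|=d_k$ for $k\geq 1$, let $N_\be=\bigotimes_k(N_k)_{\be^{(k)}}$. For any other weight $\be$ of degree $d$, let $N_\be=0$.

\begin{proposition}\label{P:Product}
Let $M$ be an $\Sc_n$-module. There is an $\Sc_{n+ed}$-module $M\circledast N$ with
\[(M\circledast N)_\mu=\bigoplus_{\al+e\be=\mu}M_\al\otimes N_\be,\]
where weights are added slot by slot. The generators act on $M_\al\otimes N_\be$ as follows.
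\begin{enumerate}
\item A merge acts as $\textup{merge}\otimes\textup{merge}$.
\item A split acts as $\sum\textup{split}\otimes\textup{split}$, summed over all ways of dividing the slot of $\al$ and the slot of $\be$ which give the required division of the slot of $\mu$.
\item A dot $f$ acts as $f'\otimes1$, where $f'\in R_\al$ is obtained by specializing $e\be_i$ of the variables of each slot $i$ to $\be_i$ copies of $q,q^2,\dots,q^e$.
\item A crossing of slot $i$ acts as $\textup{crossing}\otimes1$ if $\be_i=0$, and as $0$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply a sequence of operations to the matrices of the morphisms of $\A_{n+ed}$. Each operation is linear and respects composition, so there will be no relations to check.

First introduce variables $z_1,\dots,z_d$ and substitute
\[X_{n+(j-1)e+c}\longmapsto q^cz_j\qquad(1\leq j\leq d,\ 1\leq c\leq e).\]
We call $\{q^cz_j\mid1\leq c\leq e\}$ the $j$th string. The substitution is allowed because the denominators of the matrix entries are products of variables and their differences, and $q$ has order $e$.

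Call a placement \emph{unbroken} if each string lies in a single slot. We claim that $A(s',s)=0$ for every generator $A$ when $s$ is broken and $s'$ is unbroken. This is clear unless $A$ is a merge and $s$ refines $s'$. In that case some string is shared between the left and right slots. Multiplication by $q$ permutes this string cyclically, so it has an element $y$ in the right slot with $qy$ in the left slot. The entry then contains the factor $\zeta(qy,y)=0$, which proves the claim. So deleting the broken rows and columns respects composition.

The unbroken placements for $\mu$ are the pairs $(s_1,s_2)$, where $\mu=\al+e\be$, $s_1\in\Omega_\al$, and $s_2$ places the $d$ strings in the slots of $\be$. If $x$ is any variable outside the $j$th string, then
\[\prod_{c=1}^e\zeta(x,q^cz_j)=\prod_{c=1}^e\frac{x-q^{c+1}z_j}{x-q^cz_j}=1,\qquad
\prod_{c=1}^e\zeta(q^cz_j,x)=q^e\prod_{c=1}^e\frac{q^{c-1}z_j-x}{q^cz_j-x}=1.\]
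Hence the strings contribute nothing to the entries of a merge. The matrix of a merge therefore consists of Kronecker products of merges in $\A_n$ with classical merges, and similarly for a split. In a rightward crossing, the $j$th string contributes the factor
\[\prod_{c=1}^e(q^cz_j-Q_k)=\pm(z_j^e-1)\]
if it lies in the slot which moves. In particular all the remaining entries of all the generators lie in $\F(X_1,\dots,X_n)[z_1^{\pm1},\dots,z_d^{\pm1}]$. So we may put $z_1=\dots=z_d=1$.

After this specialization, no generator has a non-zero entry which moves a string into a later component. Assign $d_k$ of the strings to component $k$, for $1\leq k\leq r$, and keep only those placements in which every string lies in its assigned component. A string which leaves its component can never return, so this operation also respects composition.

The generators are now given by the Kronecker products listed in (1)--(4). So every morphism $\mu\to\mu'$ has been sent to an array, indexed by the decompositions $\mu=\al+e\be$ and $\mu'=\al'+e\be'$, of elements of the tensor product of $\A_n$ with the classical Schur algebras of degrees $d_1,\dots,d_r$. This makes $M\circledast N$ an $\A_{n+ed}$-module. Its weight spaces vanish when $\mu^{(0)}\neq0$, so it is an $\Sc_{n+ed}$-module by Theorem~\ref{T:MS}.
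\end{proof}

\subsection{Proof of Theorem~\ref{T:A}}
Let $M=L(\bla)$, let $N_k=L_{\cl}(\nu^{(k)})$ and put $W=M\circledast N$. The character of $W$ is the product in the theorem, and its highest weight is $\bla+e\bnu$. So it suffices to show that $W$ is simple.

Call a weight \emph{special} if it has the form $\al+e\be$ with $\al$ thin of degree $n=|\bla|$. Such a weight has no other decomposition $\al'+e\be'$ with $\al'$ of degree $n$, because $\al'\equiv\al\pmod e$ forces $\al'\geq\al$ in every slot. So its weight space is just $M_\al\otimes N_\be$.

Now take any decomposition $\mu=\al+e\be$. Divide each slot $i$ of $\mu$ into $\al_i$ slots of size $1$ and one slot of size $e\be_i$. This gives a special weight with weight space $M_{\tilde\al}\otimes N_\be$. The composite merge acts as $m_\al\otimes1$, so it maps this space onto the summand $M_\al\otimes N_\be$ of $W_\mu$ by Lemma~\ref{L:Restricted}(1). The composite split kills the other summands of $W_\mu$, and acts on this one as the injective map $\sigma_\al\otimes1$. Therefore the special weight spaces generate $W$, and every non-zero submodule $U$ of $W$ meets one of them. It remains to show that $U$ contains them all.

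In a special weight, merging or splitting a pair of slots of sizes $1$ and $eb$, in either order, acts as the identity on $M_\al\otimes N_\be$. So within each component we may separate the slots of $\al$ from those of $e\be$, and interleave them as we please. Given a generator $t$ of $\T$, we move the slots of $e\be$ away from the place where $t$ acts. The corresponding morphism of $\A_{n+ed}$ then acts as $t\otimes1$, by Proposition~\ref{P:Product}. In the same way we obtain $1\otimes u$ for every classical split or merge $u$.

So the special weight spaces of $U$ give a non-zero submodule of the outer tensor product of $N$ with the thin part of $M$. This tensor product is simple, by Lemma~\ref{L:Restricted}(2) and because $\F$ is algebraically closed. Hence $U$ contains every special weight space, and $U=W$.\qed

\begin{ex}
Let $r=e=2$ and $Q_1=Q_2$, and write $x=x^{(1)}$ and $y=x^{(2)}$. Theorem~\ref{T:A} gives $\ch L((2),\emp)=\ps_2[x]$ and $\ch L(\emp,(2))=\ps_2[y]$. The composition factors of $\Delta((2),\emp)$ correspond to the four terms in
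\[s_{(2)}[x+y]=\ps_2[x]+\big(s_{(1^2)}[x]+s_{(1)}[x]s_{(1)}[y]\big)+\ps_2[y]+s_{(1^2)}[y].\]
\end{ex}

As for algebraic groups, we obtain a bound on the characteristic which does not depend on $n$.

\begin{corollary}
Given $r$, $e$ and $m$, there is an integer $p_0$ with the following property. If $p>p_0$, then for all $\bla+e\bnu$ with at most $m$ rows in each component, the factor $\ch L(\bla)$ in Theorem~\ref{T:A} is the same as in characteristic $0$.
\end{corollary}

\begin{proof}
There are finitely many such $e$-restricted $\bla$, and finitely many multicharges modulo $e$. The weight multiplicities of these $L(\bla)$ are the ranks of finitely many Gram matrices over the ring of $e$th cyclotomic integers. These ranks drop at only finitely many primes.
\end{proof}

\section{Decomposition numbers}\label{S:Decomp}

\subsection{The coefficients $g_{\bla\bmu}$}
Let $V$ be the $\mathbb{Q}$-algebra of symmetric functions in independent alphabets $X^k_i$, for $1\leq k\leq r$ and $0\leq i\leq e-1$. We set $X^k_i=0$ for other values of $k$ and $i$. For a fixed multicore, the elements
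\[s_\bla=\prod_{k,i}s_{\la^k_i}[X^k_i]\]
form an orthonormal basis of $V$. We write $f\geq f'$ if $f-f'$ has non-negative coefficients in this basis. Define alphabets $Y^k_i$ and $Z^k_i$ by
\[Y^k_i=\sum_{l\geq k}\big(X^l_i+\bar X^l_{i-1}\big),\qquad
\ps_m[Z^k_i]=\sum_{j\geq i}(-1)^{m(j-i)}\big(\ps_m[X^k_j]-\ps_m[X^{k-1}_j]\big).\]
Let $\Gamma$ and $\Gamma^\vee$ be the algebra endomorphisms of $V$ which replace each $X^k_i$ by $Y^k_i$ and by $Z^k_i$ respectively.

\begin{lemma}\label{L:Gamma}
\begin{enumerate}
\item We have $\Gamma(s_\bmu)=\sum_{\bla\approx\bmu}g_{\bla\bmu}s_\bla$.
\item For all $f,f'\in V$ we have $\langle\Gamma f,\Gamma^\vee f'\rangle=\langle f,f'\rangle$.
\item The element $\Gamma(s_\bmu)-s_\bmu$ involves only $s_\bla$ with $\omega(\bla)>\omega(\bmu)$. The element $\Gamma^\vee(s_\bmu)-s_\bmu$ involves only $s_\bla$ with $\omega(\bla)<\omega(\bmu)$.
\end{enumerate}
\end{lemma}

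\begin{proof}
(1) We expand for $k=1,2,\dots,r$ in turn, using $Y^k_i=\bar X^k_{i-1}+X^k_i+Y^{k+1}_i$. At stage $k$ we multiply $s_{\mu^k_i}[Y^k_i]$ by the factor $s_{\gamma^k_i}[Y^k_i]$ left by the previous stage. This gives terms $s_{\delta^k_i}[Y^k_i]$, each of which expands into terms
\[s_{(\al^k_i)'}[X^k_{i-1}]\,s_{\be^k_i}[X^k_i]\,s_{\gamma^{k+1}_i}[Y^{k+1}_i].\]
We then multiply the two factors in $X^k_i$. These three steps give the three coefficients in~\eqref{E:g}.

(2) Directly from the definitions, $\langle\ps_m[Y^k_i],\ps_m[Z^l_j]\rangle=m\delta_{kl}\delta_{ij}=\langle\ps_m[X^k_i],\ps_m[X^l_j]\rangle$. The form on products of power sums is determined by its values on single power sums, so (2) follows.

(3) The alphabet $Y^k_i-X^k_i$ involves only $X^l_j$ with $l-j>k-i$, and $Z^k_i-X^k_i$ involves only $X^l_j$ with $l-j<k-i$.
\end{proof}

We need two results of Lyle. For $s\geq1$ and $1\leq j\leq e-1$, put
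\[f^{(s,j)}=f^{(s)}_j\cdots f^{(s)}_2f^{(s)}_1\,f^{(s)}_{j+1}\cdots f^{(s)}_{e-1}f^{(s)}_0,\qquad\text{where }f_i^{(s)}=f_i^s/s!.\]

\begin{theorem}[\cite{L2}, Proposition~3.5 and Theorem~3.20]\label{T:Lyle}
\leavevmode
\begin{enumerate}
\item Suppose that adding $s$ $e$-rim hooks to $\btau$ gives a member of a Rouquier block. Then every term of $f^{(s,j)}\btau$ has the same multicore as $\btau$, and $f^{(s,j)}$ acts on $s_\btau$ as multiplication by $s_{(1^s)}[Y^1_j]$.
\item If $\bla\approx\bmu$ lie in a Rouquier block and $\bmu$ is $e$-regular, then $h^0_{\bla\bmu}=g_{\bla\bmu}$.
\end{enumerate}
\end{theorem}

A member $\bmu$ of a Rouquier block is $e$-regular if and only if $\mu^k_0=\emp$ for all $k$~\cite[Lemma~2.3]{L2}.

The following result for $r=1$ is used only for the second equation of Theorem~\ref{T:B}.

\begin{theorem}[\cite{Tu,EK}]\label{T:Turner}
Let $r=1$. Suppose that $\mu$ is an $e$-regular partition in a Rouquier block and that $\tau\approx\mu$ has the same type. Then $h_{\tau\mu}=\prod_{i=1}^{e-1}d_{\tau^1_i\mu^1_i}$.
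\end{theorem}

This is part of Turner's formula. For arbitrary $e$ and $p$ it can be read off from~\cite{EK} as follows. Applying the operators $f^{(s,j)}$ to the core, with $s$ running over the parts of a composition $\al_j$ for each $j$, gives a projective $\h$-module. Evseev and Kleshchev identify the endomorphism algebra of the sum of these modules with a Turner double. Modulo a nilpotent ideal, this is a sum of tensor products of $e-1$ classical Schur algebras, and the modules correspond to the weight idempotents. So the indecomposable summands occur with multiplicities $\prod_j\dim L_{\cl}(\nu_j')_{\al_j}$. Since $\prod_as_{(1^{\al_a})}=\sum_\nu\dim L_{\cl}(\nu')_\al\,t_\nu$ for any composition $\al$, their characters are the products $\prod_jt_{\nu_j}[Y^1_j]$.

\subsection{The order on a Rouquier block}
We say that $\bla$ is \emph{separated} if, in each component and for all $i<j$, every bead on runner $i$ comes before every hole on runner $j$. This property is preserved by removing $e$-rim hooks.

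\begin{lemma}\label{L:Sep}
Suppose that a Rouquier block contains a multipartition $\bmu$ with $\hook(\bmu)>0$. Then every member $\bla$ of the block is separated.
\end{lemma}

\begin{proof}
Take $i<j$. In component $k$, the beads on runner $i$ have level at most $\bb^k_i+|\la^k_i|$, and the holes on runner $j$ have level at least $\bb^k_j+1-|\la^k_j|$. If $\hook(\bla)>0$ then~\eqref{E:Rouq} gives $\bb^k_j-\bb^k_i\geq\hook(\bla)-1$. So the first level is at most the second, and $\bla$ is separated.

Now suppose that $\hook(\bla)=0$ and that $\bla$ is not separated. Then $u=\bb^k_i-\bb^k_j\geq2$ for some $k$ and some $i<j$. The sum $\sum_l(\bb^l_j-\bb^l_i)$ is the same for $\bla$ as for $\bmu$, so it is non-negative. Hence $w=\bb^l_j-\bb^l_i\geq1$ for some $l$. In component $k$ move the last bead on runner $i$ to the first hole on runner $j$, and in component $l$ move the last bead on runner $j$ to the first hole on runner $i$. This reduces the size by $e(u+w-2)$. Adding $u+w-2\geq1$ $e$-rim hooks therefore gives a member of the block. Applying~\eqref{E:Rouq} to its $l$th component gives $w-2\geq u+w-3$, which contradicts $u\geq2$.
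\end{proof}

Define $\Phi(\bla)=\sum_{k,i}ki\,\bb^k_i(\bla)$. This depends only on the multicore.

\begin{lemma}\label{L:Order}
Suppose that every member of the block of $\bmu$ is separated and that $\bla\preceq\bmu$.
\begin{enumerate}
\item If $\bla\not\approx\bmu$ then $\Phi(\bla)>\Phi(\bmu)$. Hence if $\bla\approx\bmu$ and $\bla\preceq\btau\preceq\bmu$, then $\btau\approx\bmu$.
\item If $\bla\approx\bmu$ then $\omega(\bla)\geq\omega(\bmu)$ and $\sum_k|\la^k_0|\geq\sum_k|\mu^k_0|$.
\item If $\bla\approx\bmu$ and $\omega(\bla)=\omega(\bmu)$, then $\bla$ and $\bmu$ have the same type and $\la^k_i\trianglelefteq\mu^k_i$ for all $k$ and $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider one step of a chain from $\bmu$ to $\bla$. It moves a bead from $x$ to $x-h$ in a component $k$, and then a bead from $y$ to $y+h$ in a component $l$, where $x\equiv y+h\pmod e$. The step goes down in the dominance order, so either $k<l$, or $k=l$ and $x>y+h$. Let $j$ be the runner containing $x$ and $y+h$, and let $i$ be the runner containing $x-h$ and $y$. The bead at $x$ comes after the hole at $x-h$, so $i\leq j$. There are three cases.
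\begin{itemize}
\item If $k<l$ and $i<j$, then $\Phi$ increases by $(l-k)(j-i)>0$.
\item If $k<l$ and $i=j$, then the multicore is unchanged, and $h/e$ hooks pass from runner $i$ of component $k$ to runner $i$ of component $l$. So $\omega$ increases.
\item If $k=l$, we may regard the step as moving $x$ to $y+h$ and $y$ to $x-h$. The multicore is unchanged, and $(x-y-h)/e$ hooks pass from runner $j$ to runner $i$. If $i<j$ then $\omega$ increases. If $i=j$ then the type is unchanged, and the partition on that runner goes down in the dominance order.
\end{itemize}
Part (1) follows. If $\bla\approx\bmu$ then only the last two cases occur, and (2) and (3) follow.
\end{proof}

Theorem~\ref{T:B} is trivial when $\hook(\bmu)=0$. When $\hook(\bmu)>0$, Lemma~\ref{L:Order} applies to the block of $\bmu$, and also to the blocks obtained from it by removing $e$-rim hooks.

Let $(h^{-1}_{\bmu\bla})$ be the inverse of the matrix $(h_{\bla\bmu})$. For $\bmu$ in a Rouquier block, define
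\[P_\bmu=\sum_{\bla\approx\bmu}h_{\bla\bmu}s_\bla,\qquad L_\bmu=\sum_{\bla\approx\bmu}h^{-1}_{\bmu\bla}s_\bla.\]
Let $P^{\tp}_\bmu$ and $L^{\tp}_\bmu$ be the sums of those terms for which $\bla$ has the same type as $\bmu$. Both matrices are triangular with respect to $\preceq$. So by Lemma~\ref{L:Order}, for $\bka\approx\bmu$ we have
\begin{equation}\label{E:Dual}
\langle P_\bka,L_\bmu\rangle=\delta_{\bka\bmu}=\langle P^{\tp}_\bka,L^{\tp}_\bmu\rangle.
\end{equation}
The first equation of Theorem~\ref{T:B} says that $P_\bmu=\Gamma(P^{\tp}_\bmu)$.

\subsection{Regular multipartitions}

\begin{proposition}\label{P:Regular}
If $\bmu$ is $e$-regular and lies in a Rouquier block, then $P_\bmu=\Gamma(P^{\tp}_\bmu)$.
\end{proposition}

\begin{proof}
We may assume that $\hook(\bmu)>0$. We begin with a lower bound. Let $\bka\approx\bmu$ be $e$-regular. If $a_{\btau\bka}\neq0$ then $h_{\btau\bka}\neq0$, so $\btau\preceq\bka$. By Proposition~\ref{P:Known}(3) and Lemma~\ref{L:Order}(1),
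\[P_\bka=\sum_{\btau\approx\bka}a_{\btau\bka}P^0_\btau,\]
where $P^0_\btau\geq0$ is the analogue of $P_\btau$ in characteristic $0$. If $\btau$ has the same type as $\bka$, then it is $e$-regular and $P^0_\btau=\Gamma(s_\btau)$ by Theorem~\ref{T:Lyle}(2). Any other $\btau$ in the sum has $\omega(\btau)>\omega(\bka)$, and so contributes nothing to $P^{\tp}_\bka$. Hence $P^{\tp}_\bka=\sum a_{\btau\bka}s_\btau$, summed over $\btau$ of the same type as $\bka$, and
\begin{equation}\label{E:Lower}
P_\bka\geq\Gamma(P^{\tp}_\bka).
\end{equation}

For the upper bound we use induction on $r$. Let $\bnu$ be obtained from $\bmu$ by replacing the first component by its $e$-core. We claim that $P_\bnu=\Gamma(P^{\tp}_\bnu)$. If $r=1$ then both sides are $1$. Suppose that $r>1$. If $\bla\approx\bnu$ and $h_{\bla\bnu}\neq0$, then $\la^{(1)}=\nu^{(1)}$ by dominance, so $h_{\bla\bnu}=h_{\hat\bla\hat\bnu}$ by Proposition~\ref{P:Known}(2). The alphabets $Y^k_i$ with $k\geq2$ do not involve the first component, so the claim follows by induction.

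Apply to the projective vector $\sum_\bsig h_{\bsig\bnu}\bsig$ one operator $f^{(s,j)}$ for each column of each $\mu^1_j$, where $s$ is the length of the column. The result is projective, so it equals
\[\sum_\bka c_\bka\sum_\bla h_{\bla\bka}\bla\]
for some $c_\bka\geq0$. The operators preserve multicores by Theorem~\ref{T:Lyle}(1). So by Lemma~\ref{L:Order}(1), each $\bka$ with $c_\bka\neq0$ satisfies $\bka\approx\bmu$ or $\Phi(\bka)>\Phi(\bmu)$. In the second case $h_{\bla\bka}=0$ for all $\bla\approx\bmu$. Taking the terms with the multicore of $\bmu$, and using Theorem~\ref{T:Lyle}(1) again, we obtain
\begin{equation}\label{E:Upper}
\sum_{\bka\approx\bmu}c_\bka P_\bka=\Gamma(E),\qquad\text{where }E=P^{\tp}_\bnu\prod_{(s,j)}s_{(1^s)}[X^1_j].
\end{equation}

Every term of $E$ has the same type as $\bmu$. Let $K$ be the set of $\bka\approx\bmu$ of this type. By Lemma~\ref{L:Gamma}(3), any $\bka\notin K$ with $c_\bka\neq0$ in~\eqref{E:Upper} has $\omega(\bka)>\omega(\bmu)$. Comparing the terms with $\omega=\omega(\bmu)$ gives $E=\sum_{\bka\in K}c_\bka P^{\tp}_\bka$. So by~\eqref{E:Lower} and~\eqref{E:Upper},
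\[\Gamma(E)=\sum_{\bka\in K}c_\bka\Gamma(P^{\tp}_\bka)\leq\sum_{\bka\in K}c_\bka P_\bka\leq\Gamma(E).\]
Thus equality holds in~\eqref{E:Lower} for every $\bka\in K$ with $c_\bka\neq0$.

It remains to show that $c_\bmu\neq0$. By Pieri's rule and Lemma~\ref{L:Order}(3), $s_\bmu$ occurs in $E$, and every $s_\bka$ which occurs in $E$ has $\kappa^k_i\trianglelefteq\mu^k_i$ for all $k$ and $i$. So $s_\bmu$ occurs in $P^{\tp}_\bka$ for some such $\bka$ with $c_\bka\neq0$. By Lemma~\ref{L:Order}(3), this forces $\bka=\bmu$.
\end{proof}

\begin{corollary}\label{C:Regular}
If $\bmu$ is $e$-regular and lies in a Rouquier block, then $L_\bmu=\Gamma^\vee(L^{\tp}_\bmu)$.
\end{corollary}

\begin{proof}
Let $V^+$ be the algebra of symmetric functions in the $X^k_i$ with $i\geq1$. It is spanned by the $s_\bla$ with every $\la^k_0$ empty. We have $L_\bmu\in V^+$ by Lemma~\ref{L:Order}(2), and $\Gamma^\vee(L^{\tp}_\bmu)\in V^+$ by the definition of $Z^k_i$. By~\eqref{E:Dual}, Proposition~\ref{P:Regular} and Lemma~\ref{L:Gamma}(2), both elements have inner product $\delta_{\bka\bmu}$ with $P_\bka$ for every $e$-regular $\bka\approx\bmu$. The matrix $(h_{\bla\bka})$ with $\bla,\bka\approx\bmu$ both $e$-regular is unitriangular, so the two elements are equal.
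\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}
Let $\bmu$ lie in a Rouquier block, with $\hook(\bmu)>0$. Let $\bmu^-$ be the $e$-regular multipartition obtained by replacing every $\mu^k_0$ by $\emp$.

\begin{proposition}\label{P:RunnerZero}
We have $L_\bmu=L_{\bmu^-}\prod_{k=1}^r\ell_{\mu^k_0}[Z^k_0]$.
\end{proposition}

\begin{proof}
Fix a component $k$, and let $c$ be the first part of $\mu^k_0$. If $c>0$, then the $c$th hole on runner $0$ for $\bmu^-$ is in the position of the last bead on runner $0$ for $\bmu$. Since $\bmu$ is separated, no hole on another runner comes before it. So $\mu^{(k)}$ is obtained from $(\mu^-)^{(k)}$ by moving the $a$th hole of the whole abacus back by $e(\mu^k_0)'_a$ positions, for $1\leq a\leq c$. Holes correspond to columns, so
\[(\mu^{(k)})'=((\mu^-)^{(k)})'+e(\mu^k_0)'.\]

Put $B_k=x^{(r+1-k)}+\dots+x^{(r)}$ and $B_0=0$. By~\eqref{E:Weyl} we have $\ch\Delta(\bla')=\prod_ks_{(\la^{(k)})'}[B_k]$. By Theorem~\ref{T:A},
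\[\ch L(\bmu')=\ch L((\bmu^-)')\prod_{k=1}^rF_k,\]
where $F_k$ is obtained from $\ch L_{\cl}((\mu^k_0)')$ by replacing each $\ps_m$ by $\ps_{em}[B_k]-\ps_{em}[B_{k-1}]$.

By the Murnaghan-Nakayama rule,
\[\ps_{em}[B_k]\ch\Delta(\bla')=\sum_\bka(-1)^{u}\ch\Delta(\bka'),\]
where $\bka$ is obtained from $\bla$ by moving a bead in component $k$ from some position $x$ to $x+em$, and $u$ is the number of holes strictly between these positions. In particular this operation preserves multicores. So to find $L_\bmu$ we need only consider $\bka$ with the multicore of $\bmu$ and with $\hook(\bka)\leq\hook(\bmu)$. These $\bka$ are separated.

Suppose that $x$ lies on runner $i$. In $\bka$ there is a hole at $x$ and a bead at $x+em$. So between these positions each runner $j<i$ has $m$ holes, and each runner $j>i$ has none. If $b$ beads lie between them on runner $i$, then $u=im+m-1-b$. The sign of the same move in $\ps_m[X^k_i]s_\bla$ is $(-1)^b$. Hence multiplication by $\ps_{em}[B_k]$ corresponds in $V$ to multiplication by
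\[(-1)^{m-1}\sum_{i=0}^{e-1}(-1)^{im}\ps_m[X^k_i].\]
So $\ps_{em}[B_k]-\ps_{em}[B_{k-1}]$ corresponds to $\ps_m[\bar Z^k_0]$, and $F_k$ corresponds to $\ell_{\mu^k_0}[Z^k_0]$.
\end{proof}

We can now prove the theorem. By Corollary~\ref{C:Regular} and Proposition~\ref{P:RunnerZero},
\[L_\bmu=\Gamma^\vee\Big(L^{\tp}_{\bmu^-}\prod_{k=1}^r\ell_{\mu^k_0}[X^k_0]\Big).\]
Every term inside the brackets has the same type as $\bmu$. So by Lemma~\ref{L:Gamma}(3),
\[L^{\tp}_\bmu=L^{\tp}_{\bmu^-}\prod_{k=1}^r\ell_{\mu^k_0}[X^k_0]\qquad\text{and}\qquad L_\bmu=\Gamma^\vee(L^{\tp}_\bmu).\]
This holds for every member of the $\approx$-class. Passing to dual bases by~\eqref{E:Dual} and Lemma~\ref{L:Gamma}(2), we get
\[P_\bmu=\Gamma(P^{\tp}_\bmu)\qquad\text{and}\qquad P^{\tp}_\bmu=P^{\tp}_{\bmu^-}\prod_{k=1}^rt_{\mu^k_0}[X^k_0].\]
The first of these is the first equation of Theorem~\ref{T:B}. By Proposition~\ref{P:Known}(2) and Theorem~\ref{T:Turner} we have $P^{\tp}_{\bmu^-}=\prod_k\prod_{i\geq1}t_{\mu^k_i}[X^k_i]$, which gives the second equation.\qed

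\medskip

In terms of symmetric functions, the theorem reads
\[\sum_{\bla\approx\bmu}h_{\bla\bmu}s_\bla=\prod_{k=1}^r\prod_{i=0}^{e-1}t_{\mu^k_i}[Y^k_i].\]

\begin{ex}
Let $r=2$, $e=3$ and $p=2$. Suppose that $\bmu$ lies in a Rouquier block, that $\mu^1_1=(2)$ and that every other $\mu^k_i$ is empty. We have $t_{(2)}=s_{(2)}+s_{(1^2)}=s_{(1)}^2$, so
\[P_\bmu=\big(s_{(1)}[X^1_1]+s_{(1)}[X^1_0]+s_{(1)}[X^2_1]+s_{(1)}[X^2_0]\big)^2.\]
If $\bla\approx\bmu$ has $\la^1_1=\la^2_0=(1)$, then $h_{\bla\bmu}=2$, whereas $h^0_{\bla\bmu}=1$.
\end{ex}

\subsection{Proof of Theorem~\ref{T:C}}
By~\cite{BK} there are $a_{\btau\bmu}(v)\in\N[v,v^{-1}]$, invariant under $v\mapsto v^{-1}$, such that
\[[S^\bla:D^\bmu]_v=\sum_\btau[S^\bla:D^\btau]^0_v\,a_{\btau\bmu}(v).\]
Here $\btau$ runs over Kleshchev multipartitions, and the superscript denotes characteristic $0$. At $v=1$ the left hand side is $h_{\bla\bmu}$, and so $a_{\btau\bmu}(1)=a_{\btau\bmu}$.

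Let $\bla\approx\bmu$. By Lemma~\ref{L:Order}(1), only $\btau\approx\bmu$ contribute. Comparing Theorem~\ref{T:B} in characteristics $0$ and $p$ shows that these $\btau$ have the same type as $\bmu$. For such $\btau$ we have $[S^\bla:D^\btau]^0_v=v^{\omega(\bla)-\omega(\bmu)}g_{\bla\btau}$ by~\cite[Theorem~B]{L2}. So it suffices to show that each such $a_{\btau\bmu}(v)$ is constant. Taking $\bla=\btau$ and using Proposition~\ref{P:Known}(2) gives
\[a_{\btau\bmu}(v)=[S^\btau:D^\bmu]_v=\prod_{k=1}^r[S^{\tau^{(k)}}:D^{\mu^{(k)}}]_v.\]

Now work with $r=1$, and apply the graded induction functors $f^{(s,j)}$ to the core of $\mu^{(k)}$, as in the proof of Proposition~\ref{P:Regular}. By~\cite[Proposition~3.5]{L2}, the resulting projective module has graded Specht multiplicities in $\N[v]$, and that of $S^{\mu^{(k)}}$ is $1$. So the projective cover of $D^{\mu^{(k)}}$ is a summand with no shift in degree, and each factor above lies in $\N[v]$. Thus $a_{\btau\bmu}(v)$ lies in $\N[v]$ and is invariant under $v\mapsto v^{-1}$, so it is constant.\qed

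\subsection{Open questions}
Theorem~\ref{T:B} does not give $h_{\bla\bmu}$ when $\bla$ and $\bmu$ have different multicores. Theorem~\ref{T:A} reduces this problem to the simple characters labelled by $e$-regular multipartitions, but we do not determine those. A natural first step would be to decide whether the equality $P_\bmu=P_\bnu\prod_jt_{\mu^1_j}[Y^1_j]$, with $\bnu$ as in the proof of Proposition~\ref{P:Regular}, holds in positive characteristic for the whole projective character rather than for one multicore.

We have assumed that $q\neq1$, so the case $e=p$ is not covered. We expect the proof of Theorem~\ref{T:A} to carry over to the degenerate cyclotomic Schur algebras, with strings $z+1,z+2,\dots,z+p$.

\end{document}
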